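\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Dfm}{\mathbf{Dfm}}
\newcommand{\Drig}{\mathbb{D}^{\dagger}_{\mathrm{rig}}}
\newcommand{\Dperf}{\mathbf{D}_{\mathrm{perf}}}
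\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}

\title[Iwasawa cohomology without analyticity]{Iwasawa cohomology of $(\varphi_L,\Gamma_L)$-modules without analyticity, and the kernel of the comparison map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Iwasawa cohomology of any affinoid family of Lubin--Tate $(\varphi_L,\Gamma_L)$-modules, $L$-analytic or not, is a perfect complex over the algebra of locally $\Q_p$-analytic distributions and agrees with the cohomology of the deformation. For an \'etale family it is generated by bounded classes. For the module attached to an overconvergent Galois representation we identify it with a Galois cohomology group modulo the image of an exponential map. This determines the kernel of Steingart's comparison map.
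\end{abstract}

\maketitle

\section*{Introduction}

The cyclotomic Iwasawa cohomology of a $p$-adic representation of $G_{\Q_p}$ can be read off from its $(\varphi,\Gamma)$-module $M$ over the Robba ring: after base change to the distribution algebra it becomes isomorphic to $M^{\psi=1}$ (cf.\ \cite{Col10,KPX}). The complex $\psi-1\colon M\to M$ makes sense for every family of $(\varphi,\Gamma)$-modules, and it is always perfect by \cite{KPX}. We are concerned with the analogues of these two statements for Lubin--Tate towers.

Let $L/\Q_p$ be an extension of degree $d$ with uniformiser $\pi_L$ and residue field of order $q$. Let $L_\infty/L$ be the associated Lubin--Tate extension, $\Gamma_L$ its Galois group and $\Lambda=o_L\llbracket\Gamma_L\rrbracket$. Write $\Psi$ for the left inverse of $\varphi_L$, and put $\psi=\frac{q}{\pi_L}\Psi$ and $\tau=\chi_{\LT}\chi_{\mathrm{cyc}}^{-1}$. For an $L$-linear representation $V$ of $G_L$, Schneider and Venjakob \cite{SV16} identify $H^1_{\Iw}(V(\tau^{-1}))$ and $H^2_{\Iw}(V(\tau^{-1}))$ with the kernel and cokernel of $\psi-1$ on the \'etale module $\DD(V)$. The counterpart for a module $M$ over the Robba ring is the complex
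$$C_\Psi(M)=[M\xrightarrow{\Psi-1}M]$$
in degrees $1$ and $2$. For $L$-analytic $V$ the two are related by a map
$$\comp\colon D(\Gamma_L,L)\otimes_\Lambda H^1_{\Iw}(V(\tau^{-1}))\longrightarrow \Drig(V)^{\psi=1},$$
where $D(\Gamma_L,L)$ is the algebra of locally $L$-analytic distributions.

Steingart \cite{Ste22b} studied $C_\Psi(M)$ for $L$-analytic $M$ over a field containing a Lubin--Tate period. His main theorem compares it with the cohomology of the Lubin--Tate deformation of $M$, provided that its cohomology is coadmissible. He proved perfectness for trianguline modules and, assuming the conjecture that $\comp$ is surjective, for modules defined over $\cR_L$. He also explained that $\comp$ is not injective if $L\neq\Q_p$, and asked for its kernel and for a comparison of the cokernels of $\psi-1$. Recently M.~Schneider and Steingart \cite{SS26} proved that $C_\Psi(M)$ is perfect of the expected rank for every $L$-analytic $M$ over $\cR_L$, and that $\comp$ is surjective. They also relate the Lie algebra coinvariants of $M^{\Psi=1}$ to partial de Rham Selmer groups, up to a finite-dimensional error.

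Our first result needs neither analyticity nor a field of coefficients. Let $A$ be an affinoid algebra over any complete extension of $L$, and let $\cD_A=\varprojlim\cD_m$ be the algebra of $A$-valued locally $\Q_p$-analytic distributions on $\Gamma_L$. The deformation $\Dfm_m(M)$ is the base change of $M$ to the affinoid algebra $\cD_m$, twisted by the inverse of the tautological character. Its Herr complex $C_{\Psi,\Gamma}$ is placed in degrees $[1-d,2]$.

\begin{introtheorem}[cf.\ Theorem \ref{thm:perfect}]\label{A}
Let $M$ be any $(\varphi_L,\Gamma_L)$-module over $\cR_A$. Then $C_\Psi(M)$ belongs to $\Dperf^{[1-d,2]}(\cD_A)$, its formation commutes with base change in $A$, and there is a canonical isomorphism
$$C_\Psi(M)\simeq\mathbf{Rlim}\,C_{\Psi,\Gamma}(\Dfm_m(M)).$$
\end{introtheorem}

The interval $[1-d,2]$ is optimal. The surjectivity of $\comp$ extends to the same setting. An \'etale family $M$ contains a module $N$ over the bounded Robba ring, whose $p$-adic completion $\widehat N$ plays the role of $\DD(V)$.

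\begin{introtheorem}[cf.\ Theorem \ref{thm:etale}]\label{B}
Let $M$ be an \'etale $(\varphi_L,\Gamma_L)$-module over $\cR_A$. Then finitely many elements of $\widehat N^{\psi=1}=N^{\psi=1}$ generate $M^{\psi=1}$ over $\cD_A$, and $\widehat N/(\psi-1)\cong M/(\psi-1)$.
\end{introtheorem}

We then determine the relations between these generators. Let $\fn$ be the kernel of $L\otimes_{\Q_p}\operatorname{Lie}(\Gamma_L)\to\operatorname{Lie}(\Gamma_L)$, which has dimension $d-1$. For overconvergent $V$ we divide $\cD_L\otimes_LV$ by the natural action of $\fn$ and obtain a family $\mathbf V$ of $L$-analytic representations. If $V$ is itself $L$-analytic, then $\mathbf V=D(\Gamma_L,L)\otimes_LV$. Let $\cP(V)$ be the module of $\C_p$-periods of $\mathbf V(\chi_{\LT}^{-1})$ at the embeddings of $L$ other than the identity. Kummer theory gives a map $\exp$ from $\cP(V)$ to $H^1(G_L,\mathbf V(\tau^{-1}))$; see Section \ref{sec:kernel} for the definitions.

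\begin{introtheorem}[cf.\ Theorem \ref{thm:galois} and Corollary \ref{cor:kernel}]\label{C}
For every overconvergent representation $V$ there is a functorial exact sequence
$$0\to\cP(V)\xrightarrow{\exp}H^1(G_L,\mathbf V(\tau^{-1}))\to\Drig(V)^{\psi=1}\to0.$$
If $V$ is $L$-analytic, then $\cP(V)$ is projective of rank $(d-1)\dim V$ over $D(\Gamma_L,L)$, and with $H^2=H^2_{\Iw}(V(\tau^{-1}))$ there is an exact sequence
$$0\to\textstyle\bigwedge^2\fn\otimes_LH^2\to\ker(\comp)\to\cP(V)\to\fn\otimes_LH^2\to0.$$
\end{introtheorem}

For $L=\Q_p$ we have $\cP(V)=0$ and recover the cyclotomic isomorphism. Theorems \ref{B} and \ref{C} answer the two questions from \cite{Ste22b} mentioned above. Theorem \ref{C} concerns a single representation; we do not prove a version of it for families or for non-\'etale modules.

As in \cite{SS26}, we prove the comparison with the deformation first and deduce coadmissibility from it. Without analyticity the distribution algebra no longer acts through a ring of power series in one variable. We use instead elements of the group algebra which act on pieces of $M^{\Psi=0}$ almost like the coordinate $T$. They bound the fibres of $C_\Psi(M)$ uniformly, and a uniform bound implies perfectness. Theorem \ref{B} rests on an explicit approximate inverse of $\psi-1$. Theorem \ref{C} is checked on finite-dimensional quotients of the distribution algebra by means of Tate duality.

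\section{Preliminaries}

We abbreviate $\pi=\pi_L$, $\varphi=\varphi_L$, $\Gamma=\Gamma_L$ and $\chi=\chi_{\LT}$, and put $\Gamma_n=\chi^{-1}(1+\pi^no_L)$. Throughout, $K$ is a complete non-archimedean extension of $L$ and $A$ is a $K$-affinoid algebra with a fixed residue norm.

\subsection{Robba rings and $(\varphi_L,\Gamma_L)$-modules}
After a change of coordinate we may assume $\varphi(T)=\pi T+T^q$. Put $|\sum a_jT^j|_\rho=\sup_j|a_j|\rho^j$. Closed intervals $I$ are taken inside $(|\pi|^{1/(q-1)},1)$, with endpoints in $p^\Q$. Let $\cR_A^I$ be the Banach algebra of Laurent series over $A$ converging for $|T|\in I$. Put $\cR_A^r=\varprojlim_s\cR_A^{[r,s]}$ and $\cR_A=\varinjlim_r\cR_A^r$.

As in \cite{Ste22b}, a \textbf{$(\varphi_L,\Gamma_L)$-module} $M$ over $\cR_A$ is the base change of a finite projective $\cR_A^{r_0}$-module $M^{r_0}$, equipped with an isomorphism $\varphi^*M^{r_0}\cong M^{r_0^{1/q}}$ and a commuting semilinear $\Gamma$-action with continuous orbit maps. Here $M^r$ and $M^I$ denote the base changes to $\cR_A^r$ and $\cR_A^I$. We put $r_n=r_0^{1/q^n}$. We write $M^{r_0}$ as the image of an idempotent $e$ on $(\cR_A^{r_0})^l$ and give $M^I$ the subspace norm. Then
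\begin{equation}\label{eq:small}
\|\gamma-1\|_{M^I}\to0\quad\text{as }\gamma\to1.
\end{equation}
For $\cR_A^I$ this holds because $\gamma(T)/T\to1$. The general case follows by applying $(\gamma-1)(fx)=(\gamma-1)(f)\gamma(x)+f(\gamma-1)(x)$ to finitely many generators $x$.

Since $\varphi(T)=T^q(1+\pi T^{1-q})$, each $f\in\cR_A^{I^{1/q}}$ is uniquely a sum $\sum_{i=0}^{q-1}T^i\varphi(f_i)$ with $f_i\in\cR_A^I$, and $|f|_{\rho^{1/q}}=\max_i\rho^{i/q}|f_i|_\rho$. By Newton's identities the operator $\psi=\pi^{-1}\varphi^{-1}\circ\operatorname{Tr}$ sends $f$ to $\frac q\pi f_0+(1-q)f_{q-1}$. Hence
\begin{equation}\label{eq:psi}
|\psi(f)|_\rho\le\rho^{-1}|f|_{\rho^{1/q}},\qquad\psi(u)=1\ \text{ for }u=T^{q-1}/(1-q).
\end{equation}
The operators $\psi$ and $\Psi=\frac\pi q\psi$ extend to maps $M^{I^{1/q}}\to M^I$ by $\psi(f\varphi(x))=\psi(f)x$. As $\Psi$ is locally nilpotent on $M/M^r$, the inclusion $C_\Psi(M^r)\to C_\Psi(M)$ is a quasi-isomorphism. Multiplying the Frobenius of $M$ by $\pi/q$ turns $\Psi$ into $\psi$. Thus whatever holds for $C_\Psi(M)$ for all $M$ also holds for the analogous complex $C_\psi(M)$.

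\subsection{Distribution algebras}
Write $\Gamma=\Delta\times\gamma_1^{\Z_p}\times\dots\times\gamma_d^{\Z_p}$ with $\Delta$ finite. Denote Dirac distributions by $[\gamma]$ and put $X_i=[\gamma_i]-1$. For a sequence $\rho_m\in p^\Q$ increasing to $1$ we have
$$\cD_A=\varprojlim\cD_m,\qquad\cD_m=A[\Delta]\langle X_1/\rho_m,\dots,X_d/\rho_m\rangle.$$
The algebra of $L$-analytic distributions is $D_A=\cD_A/\fn\cD_A=\varprojlim D_m$, where $D_m=\cD_m/\fn\cD_m$ (cf.\ \cite{ST01}). The logarithm is an \'etale map from $\operatorname{Sp}\cD_m$ to affine $d$-space over $A$, and $\operatorname{Sp}D_m$ is the preimage of a line. So $D_m$ is smooth of relative dimension one over $A$, and it is resolved over $\cD_m$ by the Koszul complex of $\fn$.

By \eqref{eq:small}, $M^I$ has an equivalent $\Gamma$-invariant norm. The congruence $(\gamma_i-1)^{p^j}\equiv\gamma_i^{p^j}-1\bmod p$ then shows that $\gamma_i-1$ has spectral radius less than $1$. For large $m$, the expression $\sup_{\mathbf k}\rho_m^{-|\mathbf k|}|\prod_i(\gamma_i-1)^{k_i}x|$ is therefore an equivalent norm, for which $\|\gamma_i-1\|\le\rho_m$. We then call $m$ \textbf{adapted} to $I$. In this case $\cD_m$ acts on $M^I$. Consequently $\cD_A$ acts continuously on $M^r$, commuting with $\varphi$ and $\Psi$. The module $M$ is $L$-analytic if and only if $\fn$ acts as zero.

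For a $\Q[\Gamma]$-module $E$ let $\Kos(E)$ be the Koszul complex of $\gamma_1-1,\dots,\gamma_d-1$ on the coinvariants $E_\Delta$, in degrees $[-d,0]$. This is an exact functor, which we extend to complexes by totalisation. We put
$$C_{\Psi,\Gamma}(M)=\Kos(C_\Psi(M)).$$
For a Banach representation $E$ the complex $\Kos(E)$ computes $\Z_p\Lotimes_{\Z_p\llbracket\Gamma\rrbracket}E$. So if $E$ is induced from a torsion-free $\Gamma_n$, it is quasi-isomorphic to the Koszul complex of the inducing representation for any $\Z_p$-basis of $\Gamma_n$.

\subsection{Functional analysis}
We use freely that $\varprojlim^1$ vanishes on sequences of Fr\'echet spaces with dense transition maps. A map of Banach $A$-modules is \textbf{compact} if it is a norm limit of maps factoring through finite free modules. A Banach module has property \textbf{(Pr)} if it is a direct summand of the module $c_0(A)$ of null sequences. Surjections onto such modules split, so a bounded above acyclic complex of them is contractible. The modules $M^I$ have property (Pr), and $M^I\to M^{I'}$ is compact if $I'$ lies in the interior of $I$.

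\begin{lem}\label{lem:fredholm}
\begin{enumerate}[(i)]
\item If $v$ is a compact endomorphism of a Banach $A$-module $E$, then $1-v$ has finitely generated cokernel.
\item A continuous $A$-linear map $E\to E'$ of Banach modules with finitely generated cokernel has closed image.
\item Let $S_0,S_1$ be bounded operators on a $K$-Banach space, with $|S_0x|\ge r|x|$ for all $x$ and $\|S_1-S_0\|<r$. If $\operatorname{cok}S_0$ is finite-dimensional, then $S_1$ is injective and $\operatorname{cok}S_1\cong\operatorname{cok}S_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $v=v_0+v_1$, where $\|v_1\|<1$ and $v_0$ factors through a finite free module. Then $E=(1-v_1)E\subseteq(1-v)E+v_0E$.

(ii) Extend the map to a surjection $E\oplus A^j\to E'$, which is open. The preimage of the image of $E$ is the sum of $E$ and a submodule of $A^j$, hence closed.

(iii) A closed subspace of finite codimension admits projectors of norm arbitrarily close to $1$. So $S_0$ has a left inverse $S'$ with $\|(S_1-S_0)S'\|<1$. Now $S_1=(1+(S_1-S_0)S')S_0$, and the first factor is invertible.
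\end{proof}

The next lemma is the Cartan--Serre argument, which was applied to $(\varphi,\Gamma)$-modules in \cite{KL16} and \cite{Ste22a}.

\begin{lem}\label{lem:CS}
Let $C\to C'$ be a termwise compact quasi-isomorphism of bounded complexes of Banach $A$-modules with property (Pr). Then $C$ is homotopy equivalent, through continuous maps, to a bounded above complex of finite free modules.
\end{lem}
\begin{proof}
The map is a homotopy equivalence, so there is a homotopy $h$ on $C$ such that $1-\partial h-h\partial$ is compact. Suppose given a map $F^\bullet\to C$ from a bounded complex of finite free modules in degrees $>n$, whose cone $C''$ is exact in degrees $>n$. Extend $h$ by zero to $C''$; then $1-\partial h-h\partial$ is still compact. The cocycles $Z^n$ form a direct summand of $C''^n$, so $1-\partial h$ is a compact endomorphism of $Z^n$. By Lemma \ref{lem:fredholm}(i), $H^n(C'')$ is finitely generated, and we can kill it by adding a finite free term $F^n$. Descending induction gives a quasi-isomorphism $F^\bullet\to C$, whose cone is contractible.
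\end{proof}

\subsection{Coadmissible complexes with bounded fibres}
Let $\cA=\varprojlim\cA_m$ be $\cD_A$ or $D_A$. We recall from \cite[\S3]{ST03} that $\cA_m$ is flat over $\cA$ and that $H\mapsto(H_m)_m=(\cA_m\otimes_\cA H)_m$ is an equivalence between coadmissible modules and coherent sheaves. Moreover $\varprojlim^1H_m=0$, and $H=\varprojlim H_m$ is a Fr\'echet space with dense image in each $H_m$. A \textbf{point} $x$ is a maximal ideal of some $\cA_m$, and $k(x)$ is its residue field. The following combines Forster's counting argument \cite{For64} with Baire's theorem.

\begin{lem}\label{lem:forster}
Let $H$ be coadmissible with $\dim_{k(x)}k(x)\otimes_\cA H\le\mu$ for all points $x$. Let $E\to H$ be a continuous linear map from a $K$-Fr\'echet space whose image generates every $H_m$. Then $H$ is generated by the images of $j=\mu+\sup_m\dim\cA_m$ elements of $E$. In particular, taking $E=H$, the module $H$ is finitely generated.
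\end{lem}
\begin{proof}
The tuples in $E^j$ which generate $H_m$ form an open set. By Baire's theorem it suffices to show that this set is dense for each $m$.

For a quotient $Q\ne0$ of $H_m$ and a prime $\mathfrak p$ put $\mu_{\mathfrak p}=\dim Q\otimes k(\mathfrak p)$. Let $b(Q)\geq 1$ be the maximum of $\mu_{\mathfrak p}+\dim\cA_m/\mathfrak p$ over the support of $Q$, and put $b(0)=0$. Then $b(H_m)\le j$. A prime attaining the maximum is minimal in one of the closed sets $\{\mathfrak q:\mu_{\mathfrak q}\ge i\}$, so there are only finitely many such primes. For each of them the kernel of $E\to Q\otimes k(\mathfrak p)$ is a proper closed subspace. The elements $v$ outside these subspaces are dense in $E$ and satisfy $b(Q/\cA_mv)<b(Q)$. Repeating this $j$ times proves the claim.
\end{proof}

\begin{lem}\label{lem:global}
Let $C$ be a bounded complex of $\cA$-modules with coadmissible cohomology. Suppose that the cohomology of $k(x)\Lotimes_\cA C$ lies in degrees $[a,b]$ and has dimension bounded independently of the point $x$. Then $C\in\Dperf^{[a,b]}(\cA)$.
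\end{lem}
\begin{proof}
Each $\cA_m\otimes_\cA C$ lies in $\Dperf^{[a,b]}(\cA_m)$, as this can be tested at maximal ideals. So $H=H^b(C)$ has fibres $H^b(k(x)\Lotimes C)$, and Lemma \ref{lem:forster} gives a map $\cA^j[-b]\to C$ which is surjective on $H^b$. If $a<b$, its cone satisfies the hypotheses for $[a,b-1]$ and we conclude by induction. If $a=b$, then $C\simeq H[-b]$ and each $H_m$ is projective. The maps $\operatorname{Hom}(H_m,\cA_m^j)\to\operatorname{Hom}(H_m,H_m)$ then form a surjection of coherent sheaves. It is surjective on global sections, so $\cA^j\to H$ splits.
\end{proof}

\section{Cohomology of $M^{\Psi=0}$}

Let $M$ be any $(\varphi_L,\Gamma_L)$-module over $\cR_A$. The method of comparing the $\Gamma$-action on $M^{\Psi=0}$ with multiplication operators comes from the analytic case (cf.\ \cite{Col16,SV20,Ste22a}).

\subsection{Uniform estimates}
By \cite{ST01} there are series $\eta(a)=\eta(a,T)\in1+To_{\C_p}\llbracket T\rrbracket$, for $a\in o_L$, such that $[a]\mapsto\eta(a)$ identifies $D(o_L,\C_p)$ with the ring of functions on the open unit disc. They satisfy $\gamma\eta(a)=\eta(\chi(\gamma)a)$ and $\varphi\eta(a)=\eta(\pi a)$. Put $I_n=I^{1/q^n}$. If the coefficients contain $\C_p$, we can decompose $M^{I_n}$ under translation by the $\pi^n$-torsion points. For $n\ge1$ this gives
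\begin{equation}\label{eq:ind}
(M^{I_n})^{\Psi=0}=\bigoplus_{a\in(o_L/\pi^n)^\times}\eta(a)\varphi^n(M^I)=\operatorname{Ind}_{\Gamma_n}^\Gamma\eta(1)\varphi^n(M^I).
\end{equation}
For large $n$ we identify $\Gamma_n$ with $o_L$ by $\pi^{-n}\log\chi$. An $L$-analytic character of $\Gamma_n$ then has the form $a\mapsto\eta(a,z)$ with $|z|<1$, and we call $z$ its \textbf{parameter}.

\begin{prop}\label{prop:psi0}
There are constants $n_1\ge1$ and $c$ such that the following hold for all $k\ge n_1$.
\begin{enumerate}[(i)]
\item The complex $\Kos((M^{r_k})^{\Psi=0})$ is acyclic.
\item Let $F\supseteq\C_p$ be a complete algebraically closed field, $A\to F$ a continuous $L$-algebra map and $\delta\colon\Gamma\to F^\times$ a continuous character. Then the cohomology of $\Kos((M_F^{r_k})^{\Psi=0}(\delta^{-1}))$ has total dimension at most $c$.
\item Suppose in addition that $M_F$ and $\delta$ are $L$-analytic, and that for some $n\ge k$ the parameter $z$ of $\delta|_{\Gamma_n}$ satisfies $r_0<|z|<r_1$. Then $H^0$ of the complex in (ii) has dimension $\rank(M_F)$.
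\end{enumerate}
\end{prop}
\begin{proof}
Let $J=[r_0,r_1]$ and $J'=[r_0,r_0]$, and let $I$ denote either interval. Kiehl's vanishing theorem for quasi-Stein spaces gives the exact \v Cech sequence
\begin{equation}\label{eq:cech}
0\to M^{r_k}\to\prod_{n\ge k}M^{J_n}\to\prod_{n>k}M^{J'_n}\to0.
\end{equation}
It remains exact on the kernels of $\Psi$, which are the images of the projector $1-\varphi\Psi$. So it suffices to study the modules $(M^{I_n})^{\Psi=0}$. We first extend coefficients to $A'=A\hotimes_L\C_p$ or to $A'=F$.

Let $b_1,\dots,b_d$ be a $\Z_p$-basis of $o_L$ and $\gamma_{n,1},\dots,\gamma_{n,d}$ the corresponding basis of $\Gamma_n$. Under $x\mapsto\eta(1)\varphi^n(x)$ the action of $\gamma_{n,i}$ becomes the operator
$$g_{n,i}=\eta\bigl(\pi^{-n}(\exp(\pi^nb_i)-1)\bigr)\,\gamma_{n,i}$$
on $M_{A'}^I$. The norm of $\gamma-1$ on $M^I_{A'}$ is at most the norm of $(\gamma-1)e$ on $(\cR_A^I)^l$. By \eqref{eq:small}, $g_{n,i}$ therefore tends to multiplication by $\eta(b_i)$ in operator norm, uniformly in $A'$.

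The locus $\{y:\max_i|\eta(b_i,y)-1|\le r_1\}$ is an affinoid part of the character variety. Hence it lies in a disc $|y|\le s$ with $r_1\le s<1$. Dirac distributions span a dense subspace, so there is a polynomial $\Phi\in\C_p[Y_1,\dots,Y_d]$ with $\Phi(1,\dots,1)=0$ such that
$$f=\Phi(\eta(b_1),\dots,\eta(b_d))\quad\text{satisfies}\quad|f-T|_s<r_0.$$
Put $\theta_n=\Phi(g_{n,1},\dots,g_{n,d})$. We choose $n_1$, independently of $A'$, such that
\begin{equation}\label{eq:theta}
\|\theta_n-T\|<r_0\quad\text{and}\quad\|g_{n,i}-1\|\le r_1\qquad\text{for all }n\ge n_1.
\end{equation}

(i) As $\|T^{-1}\|\le r_0^{-1}$, the operator $\theta_n$ is invertible. It lies in the ideal generated by the $g_{n,i}-1$, so their Koszul complex is acyclic. By \eqref{eq:ind}, $\Kos((M^{I_n})^{\Psi=0})$ becomes acyclic after $\C_p\hotimes_L-$. This suffices, because $L$ is a topological direct summand of $\C_p$.

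(ii) Let $C_{n,I}$ be the Koszul complex of the operators $g_{n,i}-\delta(\gamma_{n,i})$ on $M_F^I$. By \eqref{eq:ind} it is quasi-isomorphic to $\Kos((M_F^{I_n})^{\Psi=0}(\delta^{-1}))$. Put $z_n=\Phi(\delta(\gamma_{n,1}),\dots,\delta(\gamma_{n,d}))$. We have $|(T-z_n)x|\ge r_0|x|$ for $x\in M_F^I$. By Lemma \ref{lem:fredholm}(iii), $\theta_n-z_n$ is injective, and its cokernel $Q_{n,I}$ has dimension $\rank(M_F)\le l$ if $|z_n|\in I$ and is zero otherwise. Since $\theta_n-z_n$ kills the cohomology of $C_{n,I}$, this cohomology injects into the Koszul cohomology of $Q_{n,I}$. Its dimension is thus at most $2^dl$.

By the above and \eqref{eq:theta}, $C_{n,I}$ is acyclic unless
\begin{equation}\label{eq:contributes}
|z_n|\in I\quad\text{and}\quad|\delta(\gamma_{n,i})-1|\le r_1\text{ for all }i.
\end{equation}
The second condition gives $|\delta-1|\le r_1$ on $\Gamma_n$. It follows that $|\delta-1|$ is arbitrarily small on $\Gamma_n^{p^j}$ for large $j$, uniformly in $\delta$ and $n$. So there is $n_2$, depending only on $L$, $r_0$ and $\Phi$, such that \eqref{eq:contributes} forces $|z_{n'}|<r_0$ for all $n'\ge n+n_2$. Hence at most $n_2$ values of $n$ contribute, and we can take $c=2^{d+1}ln_2$.

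(iii) The function $f$ is an isometric automorphism of the disc $|y|\le s$ fixing $0$. Suppose that $(n',I)$ satisfies \eqref{eq:contributes}, and let $z'$ be the parameter of $\delta|_{\Gamma_{n'}}$. Then $|z'|\le s$ and $z_{n'}=f(z')$, so $|z'|\in I$. Passing from $\Gamma_{n'}$ to $\Gamma_{n'+1}$ replaces $z'$ by $\pi z'+z'^q$. Thus $|z'|<r_0$ if $n'>n$, and $|z'|>r_1$ if $n'<n$. So only $C_{n,J}$ contributes, and it remains to show that $\Gamma_n$ acts on $Q_{n,J}$ through $\delta$.

By analyticity this action extends to $D(\Gamma_n,F)$, the ring of functions on an open disc with coordinate $Z$. Here $g_{n,i}=\eta(b_i,Z)$ and $\theta_n=f(Z)$. By \eqref{eq:theta} and the choice of $s$, the eigenvalues of $Z$ on $Q_{n,J}$ lie in the disc of radius $s$. On that disc $f(Z)-f(z)$ is a unit multiple of $Z-z$. Hence $Z$ acts as $z$.
\end{proof}

\subsection{Finiteness of the Herr complex}
For $s\ge r^{1/q}$ consider the complexes
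$$C_\varphi(M^r)=[M^r\xrightarrow{1-\varphi}M^{r^{1/q}}],\qquad C_\varphi^{[r,s]}=[M^{[r,s]}\xrightarrow{1-\varphi}M^{[r^{1/q},s]}]$$
in degrees $1$ and $2$. The pair $(\mathrm{id},\Psi)$ gives an exact sequence
\begin{equation}\label{eq:phipsi}
0\to(M^{r_{k+1}})^{\Psi=0}[-2]\to C_\varphi(M^{r_k})\to C_\Psi(M^{r_k})\to0.
\end{equation}

\begin{lem}\label{lem:phi}
The restriction $C_\varphi(M^r)\to C_\varphi^{[r,s]}$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Let $s\le s'\le s^{1/q}$. The quotient $\cR_A^{[r,s]}/\cR_A^{[r,s']}$ does not depend on $r$. So restriction identifies the two terms of $C_\varphi^{[r,s]}/C_\varphi^{[r,s']}$, while $\varphi$ induces the zero map between them. This quotient complex is therefore acyclic. Iterate and pass to the limit $s'\to1$.
\end{proof}

By a \textbf{change of coefficients} we mean a continuous $K$-algebra map $A\to A'$, where $A'$ is affinoid over a complete extension of $K$.

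\begin{thm}\label{thm:herr}
We have $C_{\Psi,\Gamma}(M)\in\Dperf^{[1-d,2]}(A)$. For every change of coefficients the map $A'\Lotimes_AC_{\Psi,\Gamma}(M)\to C_{\Psi,\Gamma}(M_{A'})$ is an isomorphism.
\end{thm}
\begin{proof}
Let $k$ be large. By Proposition \ref{prop:psi0}(i), \eqref{eq:phipsi} and Lemma \ref{lem:phi}, the complexes $\Kos(C_\varphi^{[r_k,s]})$ are quasi-isomorphic to $C_{\Psi,\Gamma}(M)$, compatibly with restriction. So Lemma \ref{lem:CS} applies to
$$C=\Kos(C_\varphi^{[r_k,r_{k+3}]})\to\Kos(C_\varphi^{[r_{k+1},r_{k+2}]}).$$
The resulting homotopy equivalence survives $A'\hotimes_A-$, whence $A'\Lotimes_AC\simeq A'\hotimes_AC$. If $k$ is also large enough for $M_{A'}$, the right-hand side computes $C_{\Psi,\Gamma}(M_{A'})$. Letting $A'$ run through the quotients of $A$ shows that the pseudo-coherent complex $C$ has Tor-amplitude in $[1-d,2]$.
\end{proof}

\section{Deformations and perfectness of $C_\Psi(M)$}

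Put $\Dfm_m(M^r)=\cD_m\hotimes_AM^r$, with $\varphi$ acting as $1\otimes\varphi$ and $\gamma$ as $[\gamma^{-1}]\otimes\gamma$. This is a model of a $(\varphi_L,\Gamma_L)$-module $\Dfm_m(M)$ over $\cR_{\cD_m}$. Let $\Dfm(M^r)=\varprojlim_m\Dfm_m(M^r)$, with $\cD_A$ acting on the left factor. The next lemma is the $\Q_p$-analytic counterpart of \cite[Lemma 3.19]{Ste22b}.

\begin{lem}\label{lem:resolution}
The map $\lambda\otimes x\mapsto\lambda x$ induces a $\cD_A$-linear quasi-isomorphism $\Kos(\Dfm(M^r))\to M^r$.
\end{lem}
\begin{proof}
Let $E=M^{[r,s]}$ and let $m$ be adapted to $[r,s]$. Write $a_i$ for the operator $\gamma_i-1$ on $E$. We have $(\cD_m\hotimes_AE)_\Delta=E\langle X/\rho_m\rangle$, and the diagonal action of $\gamma_i-1$ is $-(1+X_i)^{-1}(X_i-a_i)$. Since $\|a_i\|\le\rho_m$, the substitution $X_i\mapsto X_i-a_i$ is an automorphism of $E\langle X/\rho_m\rangle$. So the augmented complex $\Kos(\cD_m\hotimes_AE)\to E$ is isomorphic to the Koszul complex of $X_1,\dots,X_d$, augmented by evaluation at $0$. The latter is acyclic. Now take the limit over a cofinal sequence of pairs $(s,m)$; the transition maps have dense image.
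\end{proof}

\begin{thm}\label{thm:perfect}
Let $M$ be a $(\varphi_L,\Gamma_L)$-module over $\cR_A$.
\begin{enumerate}[(i)]
\item There are canonical isomorphisms
$$C_\Psi(M)\simeq\mathbf{Rlim}\,C_{\Psi,\Gamma}(\Dfm_m(M)),\qquad\cD_m\otimes_{\cD_A}C_\Psi(M)\simeq C_{\Psi,\Gamma}(\Dfm_m(M)).$$
\item We have $C_\Psi(M)\in\Dperf^{[1-d,2]}(\cD_A)$, and both cohomology groups are coadmissible and finitely generated.
\item For every change of coefficients, $\cD_{A'}\Lotimes_{\cD_A}C_\Psi(M)\simeq C_\Psi(M_{A'})$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma \ref{lem:resolution}, $C_\Psi(M^r)$ is quasi-isomorphic to $\varprojlim_m\Kos(C_\Psi(\Dfm_m(M^r)))$. This limit equals the derived limit, since the transition maps have dense image. That proves the first isomorphism. By Theorem \ref{thm:herr}, the groups $H^i_m=H^i(C_{\Psi,\Gamma}(\Dfm_m(M)))$ form a coherent sheaf. Hence $\varprojlim^1H^i_m=0$, the module $H^i(C_\Psi(M))=\varprojlim H_m^i$ is coadmissible, and its base change to $\cD_m$ is $H^i_m$. That proves the second isomorphism.

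(ii) Let $x$ be a point, $F$ a completed algebraic closure of $k(x)$ and $\delta\colon\Gamma\to F^\times$ the associated character. By (i) and Theorem \ref{thm:herr},
$$F\Lotimes_{\cD_A}C_\Psi(M)\simeq C_{\Psi,\Gamma}(M_F(\delta^{-1})),$$
which lies in degrees $[1-d,2]$. By Lemma \ref{lem:global}, perfectness follows once we bound the dimension of its cohomology.

Fix $k\ge n_1$, and fix $m_0$ adapted to both intervals occurring in $C_\varphi^{[r_k,r_{k+1}]}$. For $x\in\operatorname{Sp}\cD_{m_0}$ a bound exists because $\cD_{m_0}\otimes C_\Psi(M)$ is perfect. For any other $x$ we have $|\delta(\gamma_i)-1|>\rho_{m_0}$ for some $i$. Then $\gamma_i-\delta(\gamma_i)$ is invertible on $F\hotimes_AC_\varphi^{[r_k,r_{k+1}]}$. Lemma \ref{lem:phi} and \eqref{eq:phipsi} give
\begin{equation}\label{eq:boundary}
F\Lotimes_{\cD_A}C_\Psi(M)\simeq\Kos\bigl((M_F^{r_{k+1}})^{\Psi=0}(\delta^{-1})\bigr)[-1],
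\end{equation}
and Proposition \ref{prop:psi0}(ii) supplies the bound.

By \eqref{eq:boundary}, the sheaf $H^2(C_\Psi(M))$ vanishes outside $\operatorname{Sp}\cD_{m_0}$. At such points the fibre of $M^{\Psi=1}$ is therefore $H^1$ of \eqref{eq:boundary}. So both cohomology groups have bounded fibres, and they are finitely generated by Lemma \ref{lem:forster}.

(iii) Both sides have coadmissible cohomology by (ii). It is thus enough to check that the natural map is an isomorphism on each affinoid, and this follows from (i) and Theorem \ref{thm:herr}.
\end{proof}

\begin{rem}
Both ends of $[1-d,2]$ are attained at the trivial character. The constant $1$ is a non-zero class in $H^{1-d}(C_{\Psi,\Gamma}(\cR_L))$. The residue is a non-zero linear form on $H^2(\Kos(C_\psi(\cR_L(\chi))))$.
\end{rem}

We shall need the rank in the analytic case. For $A=L$ the perfectness and the rank in the next corollary are due to \cite{SS26}. The decomposition used in the proof is similar to the one in \cite{Ste23}.

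\begin{cor}\label{cor:analytic}
If $M$ is $L$-analytic, then $C_\Psi(M)\in\Dperf^{[0,2]}(D_A)$. If moreover $A=K$, then $M^{\Psi=1}$ has generic rank $\rank(M)$ on every component of the curve $\bigcup_m\operatorname{Sp}D_m$.
\end{cor}
\begin{proof}
Put $C_m=D_m\otimes_{D_A}C_\Psi(M)=\cD_m\otimes_{\cD_A}C_\Psi(M)$, and let $k$ be the residue field at a point of $D_m$. By flatness over $A$, the object $k\Lotimes_{\cD_m}D_m$ comes from a complex over $k\otimes_AD_m$. This ring is a finite product of Dedekind domains, so the object is the sum of its shifted cohomology groups $k\otimes_L\bigwedge^j\fn$. Hence
$$k\Lotimes_{\cD_m}C_m\simeq\bigoplus_{j=0}^{d-1}(k\Lotimes_{D_m}C_m)^{\binom{d-1}{j}}[j].$$
So the cohomology of $k\Lotimes_{D_m}C_m$ has bounded dimension and lies in degrees $[0,2]$. Lemma \ref{lem:global} gives the first claim.

For the second we may assume that $K$ is algebraically closed, by Theorem \ref{thm:perfect}(iii). The characters in Proposition \ref{prop:psi0}(iii) form the preimage of an open annulus under restriction to $\Gamma_n$. Restriction is finite \'etale, so this preimage meets every component in a non-empty open set. For large $n$ it avoids $\operatorname{Sp}\cD_{m_0}$, on which $\delta|_{\Gamma_n}$ tends uniformly to $1$. By \eqref{eq:boundary} the fibres of $M^{\Psi=1}$ there have dimension $\rank(M)$.
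\end{proof}

\section{The \'etale case}

Let $\cB_A^r=\{f\in\cR_A^r:|f|_1<\infty\}$, with the Banach norm $\max(|\cdot|_r,|\cdot|_1)$. Let $\cB_A^\dagger=\bigcup_r\cB_A^r$, and let $\cB_A$ be its completion for $|\cdot|_1$.

\begin{defn}
We call $M$ \textbf{\'etale} if it has a basis in which the matrix $P$ of $\varphi$ is invertible over $\cB_A^\dagger$ and $|P^{\pm1}|_1\le1$. We write $N^r$, $N$ and $\widehat N$ for the free modules on this basis over $\cB_A^r$, $\cB_A^\dagger$ and $\cB_A$.
\end{defn}

If $V$ is overconvergent, then $\Drig(V)$ is \'etale, with $N=\DD^\dagger(V)$ and $\widehat N=\DD(V)$.

Let $M$ be \'etale and let $r$ be close to $1$. We use coordinates, in which $\psi_M(x)=\psi(P^{-1}x)$. By convexity there is $c\ge0$ with $|P^{\pm1}|_\rho\le\rho^{-c}$ for all $\rho\in[r,1]$. Fix an integer $k\ge2c+4$. Let $p_-$ and $p_+$ be the projections onto the terms of degree $\le-k$ and $\ge k$, and let $p_0=1-p_+$. Such truncations are used in the cyclotomic case in \cite{CC99} and \cite[\S3.3]{KPX}. For $A=L$ the inclusion $\widehat N^{\psi=1}\subseteq N$ goes back to \cite{CC99,SV20}.

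\begin{lem}\label{lem:negative}
The map $C_\psi(N^r)\to C_\psi(\widehat N)$ is a quasi-isomorphism. Moreover, there is a continuous linear map $\kappa\colon M\to M^r$ which is the identity on $M^{\psi=1}$.
\end{lem}
\begin{proof}
For $x\in p_-N^r=p_-M^r$ and $\rho\in[r,1]$, \eqref{eq:psi} gives
$$|\psi_M(x)|_\rho\le\rho^{-1-c}|x|_{\rho^{1/q}}\le\rho^{k/2-1-c}|x|_\rho\le\rho|x|_\rho.$$
So $1-p_-\psi_M$ is invertible on $p_-N^r$, and neither it nor its inverse increases $|\cdot|_1$. It is therefore also bijective on the completion $p_-\widehat N$. Hence $1-\psi_M$ is bijective on $\widehat N/N^r=p_-\widehat N/p_-N^r$. For the second claim put $x'=(1-p_-)x$ and $\kappa(x)=x'+(1-p_-\psi_M)^{-1}p_-\psi_M(x')$.
\end{proof}

\begin{lem}\label{lem:parametrix}
There are continuous $A$-linear maps $G\colon M^r\to M^r$ and $R\colon M^r\to N^r$ with $(\psi_M-1)G=1-R$, such that $G(N^r)\subseteq N^r$ and $R$ restricts to a compact endomorphism of $N^r$.
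\end{lem}
\begin{proof}
For $x\in p_+M^r$ put $\sigma(x)=uP\varphi(x)\in M^r$, with $u$ as in \eqref{eq:psi}. Then $\psi_M\sigma(x)=x$. For $\rho\in[r,1)$ we have
$$|\sigma(x)|_\rho\le\rho^{-c}|x|_{\rho^q}\le\rho^{k-c}|x|_\rho\le\rho|x|_\rho.$$
So $\Sigma=\sum_{j\ge0}(p_+\sigma)^jp_+$ converges on $M^r$ and does not increase any $|\cdot|_\rho$. Letting $\rho\to1$, we see that $\Sigma$ and $\sigma\Sigma$ are bounded on $N^r$. Put $G=\Sigma-1=p_+\sigma\Sigma-p_0$. Since $\psi_Mp_+\sigma=1-\psi_Mp_0\sigma$, we obtain
$$(\psi_M-1)G=1-R\quad\text{with}\quad R=\psi_Mp_0(1+\sigma\Sigma).$$
It remains to note that $p_0\colon M^r\to N^r$ and $\psi_M\colon N^{r^{1/q}}\to N^r$ are continuous, and that $p_0\colon N^r\to N^{r^{1/q}}$ is compact.
\end{proof}

\begin{thm}\label{thm:etale}
Let $M$ be an \'etale $(\varphi_L,\Gamma_L)$-module over $\cR_A$.
\begin{enumerate}[(i)]
\item The maps $\widehat N/(\psi-1)\leftarrow N/(\psi-1)\to M/(\psi-1)$ are isomorphisms of finitely generated $A$-modules.
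\item The space $\widehat N^{\psi=1}=N^{\psi=1}$ is dense in $M^{\psi=1}$, and finitely many of its elements generate $M^{\psi=1}$ over $\cD_A$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:negative} we only have to compare $N^r$ with $M^r$. By Lemmas \ref{lem:parametrix} and \ref{lem:fredholm}, $(\psi-1)N^r$ is closed in $N^r$ with finitely generated quotient. This quotient surjects onto $M^r/(\psi-1)$, because $x\equiv Rx$ modulo $(\psi-1)M^r$.

Let $x\in M^r$ be such that $w=(\psi-1)x$ lies in $N^r$. Choose $y_j\in N^r$ converging to $x$ in $M^r$. Put $w_j=(\psi-1)y_j$ and $y_j'=y_j-Gw_j\in N^r$. Then $(\psi-1)y_j'=Rw_j$ converges to $Rw$ in the Banach space $N^r$. So $Rw$, and with it $w=Rw+(\psi-1)Gw$, lies in $(\psi-1)N^r$. This proves (i).

If $w=0$, then $y_j'\to x$ in $M^r$. The open mapping theorem gives $y_j''\to0$ in $N^r$ with $(\psi-1)y_j''=Rw_j$. The elements $y_j'-y_j''$ lie in $N^{\psi=1}$ and converge to $x$. This proves density for the topology of $M^r$.

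By Theorem \ref{thm:perfect}, $H=M^{\psi=1}$ is coadmissible and there is a surjection $\cD_A^j\to H$. It is continuous for the topology of $M^r$, so that topology is the canonical one by the open mapping theorem. Thus $N^{\psi=1}$ has dense image in each $H_m$. Submodules of $H_m$ are closed, so this image generates $H_m$. Now apply Lemma \ref{lem:forster} with $E=(N^r)^{\psi=1}$.
\end{proof}

\section{The kernel of the comparison map}\label{sec:kernel}

From now on $A=K=L$, $\cD=\cD_L$ and $D=D_L$. For an overconvergent representation $V$ we write
$$M=\Drig(V),\qquad W=V^*(\chi),\qquad\check M=\Drig(W),\qquad V'=V(\tau^{-1})=W^*(1).$$
If $S$ is a $\Lambda$-algebra, $g\in G_L$ acts on $S\otimes V$ as $[g^{-1}]\otimes g$. Let $H_L=\ker\chi$.

\subsection{Galois cohomology and duality}
We use the following results.
\begin{enumerate}[label=(G\arabic*)]
\item The exact functor $\Drig$ is fully faithful on overconvergent representations. A representation is $L$-analytic if and only if it is overconvergent and its module is $L$-analytic. Every $L$-analytic module over $\cR_L$ which is isoclinic of slope $0$ arises in this way. See \cite[Propositions 1.5 and 1.6]{FX13}, \cite[Theorem 10.4]{Ber16} and \cite{Ked05}.
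\item The residue pairing $\{x,w\}=\operatorname{Res}(\langle x,w\rangle\,d\log_{\LT})$ is $\Gamma$-invariant and satisfies $\{\psi x,w\}=\{x,\varphi w\}$. It identifies $\check M$ with the continuous dual of $M$. See \cite[\S3]{SV16} and \cite[\S1.3]{Ste22b}.
\item The groups $H^i_{\Iw}(V')=H^i(G_L,\Lambda\otimes V')$ are the cohomology groups of $C_\psi(\DD(V))$. This identification is constructed by duality from the description of $H^\bullet(H_L,W)$, as a $\delta$-functor, by $\varphi-1$ on $\DD(W)$. It carries the Tate pairing between $H^1_{\Iw}(V')$ and $H^1(H_L,W)$ to the residue pairing, up to sign. See \cite[Theorem 5.13 and its proof]{SV16}.
\item The complex $\mathbf R\Gamma(G_L,\Lambda\otimes V')$ is perfect over $\Lambda[1/p]$. For every quotient $S$ of $\cD_m$, its derived base change to $S$ is $\mathbf R\Gamma(G_L,S\otimes V')$. See \cite[\S1]{Pot13}.
\end{enumerate}

Let $V$ be $L$-analytic, and let $H^1_{\mathrm{an}}(W)\subseteq H^1(G_L,W)$ be the space of classes $\xi$ of $L$-analytic extensions $0\to W\to\widetilde W\to L\to0$. For such a class choose a lift $\tilde1\in\DD^\dagger(\widetilde W)$ of $1$ and put $w_\xi=(\varphi-1)\tilde1\in\DD^\dagger(W)$. Up to sign, $w_\xi$ represents the restriction of $\xi$ to $H_L$. The next lemma is close to the description of $H^1_{\mathrm{an}}$ in \cite{BF17}.

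\begin{lem}\label{lem:forms}
The map $\xi\mapsto\{\,\cdot\,,w_\xi\}$ is a linear surjection from $H^1_{\mathrm{an}}(W)$ onto the space of continuous $\Gamma$-invariant linear forms on $M^{\psi=1}$. Its kernel has dimension at most $\dim W^{G_L}$.
\end{lem}
\begin{proof}
We first show that $\check M/(\varphi-1)$ is the continuous dual of $M^{\psi=1}$. A continuous form on $M^{\psi=1}$ extends to $M^r$ by Hahn--Banach, and then to $M$ by composing with the map $\kappa$ of Lemma \ref{lem:negative}. By (G2) it comes from $\check M$. Conversely, suppose that $w\in\check M$ annihilates $M^{\psi=1}$. Then $\{\,\cdot\,,w\}=\ell\circ(\psi-1)$ for some linear form $\ell$ on $M$. For each $r$ the subspace $(\psi-1)M^r$ has finite codimension in $M^r$, so $\ell$ is continuous on $M^r$ by the open mapping theorem. Hence $\ell$ comes from $\check M$, and $w\in(\varphi-1)\check M$.

The form attached to $\xi$ is invariant, since $(\gamma-1)w_\xi=(\varphi-1)(\gamma-1)\tilde1$. Let $\fa$ be the kernel of the augmentation $\varepsilon\colon D\to L$. It is an invertible ideal by Lemma \ref{lem:global}. If $w\in\check M$ defines an invariant form, then $\fa w$ annihilates $M^{\psi=1}$ by continuity, so $\fa w\subseteq(\varphi-1)\check M$. As $\fa$ is projective, there is a $D$-linear map $h\colon\fa\to\check M$ with $(\varphi-1)h(\lambda)=\lambda w$. As $\fa$ is also finitely generated, $h$ is a continuous map to some $\check M^r$. The formulas
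$$\varphi(\tilde1)=\tilde1+w,\qquad\gamma(\tilde1)=\tilde1+h([\gamma]-1)$$
make $\check M\oplus\cR_L\tilde1$ a $(\varphi_L,\Gamma_L)$-module. By continuity $\lambda\tilde1=\varepsilon(\lambda)\tilde1+h(\lambda-\varepsilon(\lambda))$ depends only on the image of $\lambda\in\cD$ in $D$. So this module is $L$-analytic. It is isoclinic of slope $0$, being an extension of two such modules. By (G1) it comes from a class $\xi\in H^1_{\mathrm{an}}(W)$, and $w_\xi\equiv w$ modulo $(\varphi-1)\check M$. This proves surjectivity.

The space $Y=\check M^{\varphi=1}$ embeds in the dual of $M/(\psi-1)$, so it is finite-dimensional. If $\xi$ lies in the kernel, then $1$ has a $\varphi$-invariant lift $\tilde1\in\Drig(\widetilde W)$. The map $\lambda\mapsto\lambda\tilde1$ defines an element of the cokernel of $Y\to\operatorname{Hom}_D(\fa,Y)$, which depends linearly on $\xi$. If this element vanishes, then $\Drig(\widetilde W)$ splits and $\xi=0$. Since $\fa$ is invertible, $Y$ and $\operatorname{Hom}_D(\fa,Y)$ have the same dimension. So the cokernel has the dimension of the kernel $Y^\Gamma=W^{G_L}$.
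\end{proof}

\subsection{Periods and the exponential map}
Let $L^\circ$ be the kernel of the multiplication $L\otimes_{\Q_p}L\to L$. It is a direct factor of dimension $d-1$ over $L$. Let $\C^\circ=\C_p\otimes_LL^\circ$ be the corresponding factor of $\C_p\otimes_{\Q_p}L$. For an $L$-Banach representation $X$ of $G_L$ put
$$X^\circ=\C^\circ\hotimes_LX\subseteq\C_p\hotimes_{\Q_p}X,\qquad\Per(X)=(X^\circ)^{G_L}.$$
A finite-dimensional $X$ is $L$-analytic precisely when $X^\circ=\C_p\otimes_L\Per(X)$. Let $\mathbb U=\varprojlim_{x\mapsto x^p}(1+\mathfrak m_{\C_p})$. The logarithm gives an exact sequence of Banach representations
\begin{equation}\label{eq:kummer}
0\to\Q_p(1)\to\mathbb U\to\C_p\to0.
\end{equation}
We apply $-\hotimes_{\Q_p}X$ and restrict the connecting map to obtain
$$\exp\colon\Per(X)\to H^1(G_L,X(1)).$$
The following is a partial form of the Bloch--Kato orthogonality relations \cite{BK90}; compare \cite{Din17,Ste25}.

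\begin{lem}\label{lem:orthogonal}
Let $W$ be $L$-analytic and $X=W^*$. Then $\exp\Per(X)$ and $H^1_{\mathrm{an}}(W)$ are exact annihilators of each other under Tate duality.
\end{lem}
\begin{proof}
A class $\xi\in H^1(G_L,W)$ is analytic if and only if its image $\xi^\circ$ in $H^1(G_L,W^\circ)$ vanishes. We may compose the pairing of $X$ and $W$ with $\operatorname{Tr}_{L/\Q_p}$. For $y\in\Per(X)$ we then have $\exp(y)\cup\xi=\pm\partial(y\cup\xi^\circ)$, where $\partial\colon H^1(G_L,\C_p)\to H^2(G_L,\Q_p(1))=\Q_p$ comes from \eqref{eq:kummer}. By \cite{Tat67}, $H^1(G_L,\C_p)$ is the line $L\log\chi_{\mathrm{cyc}}$. Local class field theory gives $\partial(a\log\chi_{\mathrm{cyc}})=\pm\operatorname{Tr}_{L/\Q_p}(a)$, so $\partial\ne0$. The $\C_p$-representations $X^\circ$ and $W^\circ$ are trivial and dual to each other. So if $\xi^\circ\ne0$, the classes $y\cup\xi^\circ$ fill $H^1(G_L,\C_p)$. Hence $\xi$ annihilates $\exp\Per(X)$ if and only if $\xi^\circ=0$.
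\end{proof}

\begin{lem}\label{lem:periods}
Let $X$ be $L$-analytic. Then $\Per(D_m\otimes X)$ is a finite projective $D_m$-module of rank $(d-1)\dim X$. For every affinoid $D_m$-algebra $S$ we have $S\otimes_{D_m}\Per(D_m\otimes X)=\Per(S\otimes X)$.
\end{lem}
\begin{proof}
We use the periods of $\chi$ as in \cite{BC16}. Since $\chi$ is $L$-analytic, there is a unit $\omega_0\in\C^\circ$ with $g(\omega_0)=\chi(g)\omega_0$. Multiplying by an algebraic element, we can make $\omega_0$ arbitrarily close to $1$, and the relation persists on an open subgroup. Let $\nabla\in D$ correspond to $1\in L=\operatorname{Lie}(\Gamma)$. For $\gamma$ near $1$ we have $[\gamma]=\exp(\nabla\log\chi(\gamma))$ in $D_m$. Therefore $\omega=\exp(\nabla\log\omega_0)$ is a unit of $\C^\circ\hotimes_LD_m$ with $(g\otimes1)\omega=[g]\omega$ for all $g\in G_F$, where $F/L$ is a suitable finite Galois extension.

Multiplying an $L^\circ$-basis of $\Per(X)$ by $\omega$ gives a $G_F$-invariant basis of $(S\otimes X)^\circ$ over $\C^\circ\hotimes_LS$. As $\C_p^{G_F}=F$, the $G_F$-invariants are free on this basis over $F\otimes_LL^\circ\otimes_LS$. By Galois descent they equal $F\otimes_L\Per(S\otimes X)$. Both claims follow.
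\end{proof}

\subsection{Comparison with Galois cohomology}
Let $V$ be overconvergent. Since $\fn$ kills $\cR_L$, it acts on $M$ by commuting endomorphisms of $(\varphi_L,\Gamma_L)$-modules. By (G1) we obtain a map $\Theta\colon\fn\to\operatorname{End}_{G_L}(V)$, which vanishes exactly when $V$ is $L$-analytic.

\begin{defn}
Let $\mathbf V_m$ be the quotient of $\cD_m\otimes_LV$ by the images of the operators $\nu\otimes1-1\otimes\Theta(\nu)$ for $\nu\in\fn$. We put
$$\cH^i(V)=\varprojlim_mH^i(G_L,\mathbf V_m(\tau^{-1})),\qquad\cP(V)=\varprojlim_m\Per(\mathbf V_m(\chi^{-1})).$$
\end{defn}

The group $\cH^1(V)$ was written $H^1(G_L,\mathbf V(\tau^{-1}))$ in the introduction. It receives the map $\exp$ from $\cP(V)$ and a natural map from $H^1_{\Iw}(V')$.

\begin{thm}\label{thm:galois}
Let $V$ be overconvergent. Then $\exp\colon\cP(V)\to\cH^1(V)$ is injective, and there is a unique isomorphism of $\cD$-modules
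$$\cH^1(V)/\exp\cP(V)\cong M^{\psi=1}$$
compatible with the maps from $H^1_{\Iw}(V')$. It is functorial in $V$.
\end{thm}
\begin{proof}
Let $Q$ be the left-hand side and consider the natural maps
$$Q\xleftarrow{\ \alpha\ }\cD\otimes_\Lambda H^1_{\Iw}(V')\xrightarrow{\ \iota\ }M^{\psi=1}.$$
By Theorem \ref{thm:etale}, $\iota$ is surjective. This gives uniqueness and functoriality. For existence we must show that $\alpha$ is surjective with the same kernel as $\iota$.

\emph{Step 1: the isomorphism for $L$-analytic $V$.} Here $\mathbf V_m=D_m\otimes V$. All modules involved are coadmissible by (G4) and Lemma \ref{lem:periods}. Let $B$ be the quotient of some $D_m$ by a power of a maximal ideal. The representation $V_B=B\otimes V$ has module $B\otimes_LM$, so it is $L$-analytic. Form $W_B$ and $V_B'$ from $V_B$, and put
$$Q_B=H^1(G_L,V'_B)/\exp\Per(W_B^*),\qquad h_B=\dim_LW_B^{G_L}=\dim_LH^2(G_L,V_B').$$
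The continuous invariant forms on $B\otimes_LM^{\psi=1}$ are the linear forms on the finite-dimensional space $B\otimes_DM^{\psi=1}$. By Lemma \ref{lem:orthogonal}, $Q_B$ is dual to $H^1_{\mathrm{an}}(W_B)$. Transposing Lemma \ref{lem:forms} for $V_B$ therefore gives an injection
$$\beta\colon B\otimes_DM^{\psi=1}\to Q_B\quad\text{with}\quad\dim_L\operatorname{cok}\beta\le h_B.$$

Since $D_m$ is a finite product of Dedekind domains, (G4) gives $B\otimes_D\cH^2(V)=H^2(G_L,V_B')$ and an exact sequence
$$0\to B\otimes_D\cH^1(V)\to H^1(G_L,V_B')\to\operatorname{Tor}_1^D(B,\cH^2(V))\to0.$$
The module $\cH^2(V)=D\otimes_\Lambda H^2_{\Iw}(V')$ is finite-dimensional. So the last term has the same dimension as $B\otimes_D\cH^2(V)$, namely $h_B$. Together with Lemma \ref{lem:periods}, this shows that $B\otimes_DQ$ is a subspace of $Q_B$ of codimension exactly $h_B$.

Let $b\in B$ and $y\in H^1_{\Iw}(V')$, and let $y_B$ be the image of $y$ in $H^1(G_L,V_B')$. The class $by_B$ is induced by the map $\Lambda\to B$, $\lambda\mapsto b\lambda$. The dual map $W_B=B^*\otimes W\to C(\Gamma,W)$, followed by evaluation at $1$, is evaluation at $b$. Shapiro's lemma and (G3) thus give
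$$\langle by_B,\xi\rangle_{\mathrm{Tate}}=\pm\{b\otimes y,w_\xi\}\qquad\text{for }\xi\in H^1_{\mathrm{an}}(W_B).$$
In other words, $\beta\circ(B\otimes\iota)=\pm B\otimes\alpha$. As $\iota$ is surjective, the image of $\beta$ lies in $B\otimes_DQ$, and by the codimensions it equals $B\otimes_DQ$. So $B\otimes\alpha$ is surjective with the same kernel as $B\otimes\iota$. This holds for every $B$. Nakayama's lemma shows that $\alpha$ is surjective, and Krull's intersection theorem shows that $\ker\alpha=\ker\iota$.

\emph{Step 2: injectivity of $\exp$ for $L$-analytic $V$.} We have $\cH^0(V)=0$. Indeed, the determinant of $[\gamma_1]\otimes1-1\otimes\gamma_1$ on $D_m\otimes(V')^{H_L}$ is a monic polynomial in $[\gamma_1]$, and $[\gamma_1]$ is non-constant on each component. By Tate's Euler characteristic formula, $\cH^1(V)$ has rank $d\dim V$ on each component. By Step 1 and Corollary \ref{cor:analytic}, the image of $\exp$ has rank $(d-1)\dim V$. By Lemmas \ref{lem:periods} and \ref{lem:global}, $\cP(V)$ is finite projective of this rank. Hence $\exp$ is injective.

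\emph{Step 3: overconvergent $V$.} We twist $V$ into an analytic representation, as Berger \cite{Ber13} does in the absolutely irreducible case. Let $S\subseteq\operatorname{End}_{G_L}(V)$ be the commutative algebra generated by $\Theta(\fn)$. Extend $\Theta$ to a linear map $L\otimes_{\Q_p}\operatorname{Lie}(\Gamma)\to S$. Then $\delta(\gamma)=\exp\Theta(\log\gamma)$ is an $S$-valued character of an open subgroup of $\Gamma$. After adjoining roots it extends to $\Gamma$, with values in a finite free $S$-algebra $S'$. The representation $S'\otimes_SV$ is a direct sum of copies of $V$, and the assertions about $\exp$, $\alpha$ and $\iota$ pass to direct summands. So we may assume that $S'$ acts on $V$.

Let $V_0$ be the space $V$ on which $g$ acts as $\delta(g)^{-1}g$. Its module is $M$ with the $\Gamma$-action twisted by $\delta^{-1}$. This module is killed by $\fn$, so $V_0$ is $L$-analytic. For large $m$ the formula $[\gamma]\otimes v\mapsto[\gamma]\otimes\delta(\gamma)v$ defines a $G_L$-equivariant isomorphism $\cD_m\otimes V\to\cD_m\otimes V_0$. It turns $\nu\otimes1-1\otimes\Theta(\nu)$ into $\nu\otimes1$, so it identifies $\mathbf V_m$ with $D_m\otimes V_0$. Hence it identifies $\cP$, $\cH^1$ and $\exp$ for $V$ with those for $V_0$.

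The same formula identifies $H^1_{\Iw}(V')$ with $H^1_{\Iw}(V_0')$. Under (G3) this is the identity of $\DD(V)^{\psi=1}$, because the dual map on $C(\Gamma,W)$ commutes with evaluation at $1$. In all these identifications the action of $[\gamma]$ becomes that of $\delta(\gamma)[\gamma]$. The isomorphism for $V_0$ is $S'$-linear by functoriality, so it gives the required isomorphism for $V$.
\end{proof}

\begin{cor}\label{cor:kernel}
Let $V$ be $L$-analytic and put $H^2=H^2_{\Iw}(V')$. Then $\cP(V)$ is a finite projective $D$-module of rank $(d-1)\dim V$, and there is an exact sequence
$$0\to\textstyle\bigwedge^2\fn\otimes_LH^2\to\ker(\comp)\to\cP(V)\to\fn\otimes_LH^2\to0.$$
In particular, $\ker(\comp)$ is projective if and only if $d\le2$ or $H^2=0$.
\end{cor}
\begin{proof}
The first claim was seen in Step 2. By (G3) and Theorem \ref{thm:etale}, $H^2=M/(\psi-1)$ is a finite-dimensional $D$-module. Hence $\cD_m\otimes_\Lambda H^2=H^2$ for large $m$. Since $\cD_m$ is flat over $\Lambda$ and $\fn$ kills $H^2$, the Koszul resolution of $D_m$ gives $\operatorname{Tor}_j^\Lambda(D_m,H^2)=\bigwedge^j\fn\otimes_LH^2$. As $\cH^0(V)=0$, the base change spectral sequence from (G4) yields, in the limit over $m$, the exact sequence
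$$0\to\textstyle\bigwedge^2\fn\otimes_LH^2\to D\otimes_\Lambda H^1_{\Iw}(V')\to\cH^1(V)\to\fn\otimes_LH^2\to0.$$
By Theorem \ref{thm:galois}, $\ker(\comp)$ is the preimage of $\exp\cP(V)\cong\cP(V)$. The surjectivity of $\alpha$ says that $\cP(V)$ maps onto the last term. This gives the sequence.

It follows that the torsion of $\ker(\comp)$ is $\bigwedge^2\fn\otimes_LH^2$. If this vanishes, then $\ker(\comp)$ is locally free of bounded rank, hence projective by Lemma \ref{lem:global}.
\end{proof}

\begin{rem}
The space $H^2$ is dual to $W^{H_L}$. So $\ker(\comp)\cong\cP(V)$ whenever $V$ has no non-zero quotient on which $H_L$ acts trivially. For $V=L(\chi)$ we have $V'=L(1)$ and $H^2=L$, and the torsion of $\ker(\comp)$ has dimension $\binom{d-1}{2}$.
\end{rem}

\begin{thebibliography}{KPX14}

\bibitem[BC16]{BC16} L.~Berger and P.~Colmez, \emph{Th\'eorie de Sen et vecteurs localement analytiques}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

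\bibitem[Ber13]{Ber13} L.~Berger, \emph{Multivariable Lubin--Tate $(\varphi,\Gamma)$-modules and filtered $\varphi$-modules}, Math. Res. Lett. \textbf{20} (2013).

\bibitem[Ber16]{Ber16} L.~Berger, \emph{Multivariable $(\varphi,\Gamma)$-modules and locally analytic vectors}, Duke Math. J. \textbf{165} (2016).

\bibitem[BF17]{BF17} L.~Berger and L.~Fourquaux, \emph{Iwasawa theory and $F$-analytic Lubin--Tate $(\varphi,\Gamma)$-modules}, Doc. Math. \textbf{22} (2017).

\bibitem[BK90]{BK90} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[CC99]{CC99} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[Col10]{Col10} P.~Colmez, \emph{Repr\'esentations de $\mathrm{GL}_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque \textbf{330} (2010).

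\bibitem[Col16]{Col16} P.~Colmez, \emph{Repr\'esentations localement analytiques de $\mathrm{GL}_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Represent. Theory \textbf{20} (2016).

\bibitem[Din17]{Din17} Y.~Ding, \emph{$\mathcal L$-invariants, partially de Rham families, and local-global compatibility}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[For64]{For64} O.~Forster, \emph{\"Uber die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring}, Math. Z. \textbf{84} (1964).

\bibitem[FX13]{FX13} L.~Fourquaux and B.~Xie, \emph{Triangulable $\mathcal O_F$-analytic $(\varphi_q,\Gamma)$-modules of rank $2$}, Algebra Number Theory \textbf{7} (2013).

\bibitem[Ked05]{Ked05} K.~Kedlaya, \emph{Slope filtrations revisited}, Doc. Math. \textbf{10} (2005).

\bibitem[KL16]{KL16} K.~Kedlaya and R.~Liu, \emph{Finiteness of cohomology of local systems on rigid analytic spaces}, arXiv:1611.06930.

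\bibitem[KPX14]{KPX} K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[Pot13]{Pot13} J.~Pottharst, \emph{Analytic families of finite-slope Selmer groups}, Algebra Number Theory \textbf{7} (2013).

\bibitem[SS26]{SS26} M.~Schneider and R.~Steingart, \emph{Universal norms of partially de Rham $B$-pairs and perfectness in Lubin--Tate Iwasawa theory}, arXiv:2610.20445.

\bibitem[ST01]{ST01} P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001).

\bibitem[ST03]{ST03} P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003).

\bibitem[Ste22a]{Ste22a} R.~Steingart, \emph{Finiteness of analytic cohomology of Lubin--Tate $(\varphi_L,\Gamma_L)$-modules}, arXiv:2209.12527.

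\bibitem[Ste22b]{Ste22b} R.~Steingart, \emph{Iwasawa cohomology of analytic $(\varphi_L,\Gamma_L)$-modules}, arXiv:2212.02275.

\bibitem[Ste23]{Ste23} R.~Steingart, \emph{Comparisons of Lie algebra cohomologies of $(\varphi,\Gamma)$-modules}, arXiv:2311.07799.

\bibitem[Ste25]{Ste25} R.~Steingart, \emph{Partial Bloch--Kato Selmer groups of $B$-pairs as delta functors}, arXiv:2510.00775.

\bibitem[SV16]{SV16} P.~Schneider and O.~Venjakob, \emph{Coates--Wiles homomorphisms and Iwasawa cohomology for Lubin--Tate extensions}, Elliptic curves, modular forms and Iwasawa theory, Springer Proc. Math. Stat. \textbf{188} (2016), 401--468.

\bibitem[SV20]{SV20} P.~Schneider and O.~Venjakob, \emph{Reciprocity laws for $(\varphi_L,\Gamma_L)$-modules over Lubin--Tate extensions}, preprint, 2020.

\end{thebibliography}
\end{document}
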